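# A Kochen–Specker theorem for all C\*-algebras, and the sharp obstruction to extending Spec

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes proved that every functor extending the prime spectrum or the Gelfand spectrum assigns the empty set to $M_n(\mathbb C)$ for $n\ge 3$. We determine all unital C\*-algebras with this property: they are exactly those with no irreducible representation of dimension one or two. The main step is a Kochen–Specker theorem for arbitrary C\*-algebras, with no assumption on projections and no continuity assumption on valuations. We also give the corresponding classification for exchange rings, and for rings that are locally exchange over a central subring.

## 1. Introduction

Rings and ring homomorphisms are unital. An *extension of* Spec is a contravariant functor from rings to sets whose restriction to commutative rings is isomorphic to Spec. An *extension of* Max is a contravariant functor from unital C\*-algebras to sets whose restriction to the commutative ones is isomorphic to the Gelfand spectrum.

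A *valuation* on a unital C\*-algebra $A$ is a function $v:A_{sa}\to\mathbb R$ such that
$$v(\psi(a))=\psi(v(a))\qquad\text{for all }a\in A_{sa}\text{ and all continuous }\psi:\mathbb R\to\mathbb R .$$
We do not assume that $v$ is continuous, monotone, or additive on commuting pairs.

### Previous results

Kochen and Specker [KS] proved that $M_3(\mathbb C)$ has no valuation. Reyes [R, Theorems 1.1 and 1.2] deduced that $F(M_n(\mathbb C))=\varnothing$ for $n\ge3$ and every extension $F$ of Spec or Max. The strongest related results known to me are the following.

* Ben-Zvi, Ma and Reyes [BMR] proved that $F(M_n(S))=\varnothing$ for every ring $S$, every $n\ge 3$ and every extension $F$ of Spec.
* Van den Berg and Heunen [BH1, BH2] extended the obstruction to functors with values in locales, toposes and other categories.
* Döring [D], building on Hamhalter [H1], proved that a von Neumann algebra without summands of type $\mathrm I_1$ or $\mathrm I_2$ has no valuation.
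* Hamhalter proved that a simple infinite unital C\*-algebra has no dispersion-free quasi-state; see [H2] and the account in [HLS, §3.3].

These results concern algebras with nontrivial idempotents. A general C\*-algebra need not have any.

### New results

**Theorem A.** *Let $A$ be a unital C\*-algebra. Let $J$ be the intersection of the kernels of its irreducible representations of dimension at most two, with $J=A$ if there are none. Then every valuation on $A$ vanishes on $J_{sa}$. Moreover, the following are equivalent.*

* (a) *$A$ has no irreducible representation of dimension one or two.*
* (b) *$A$ has no valuation.*
* (c) *$F(A)=\varnothing$ for every extension $F$ of* Max.
* (d) *$F(A)=\varnothing$ for every extension $F$ of* Spec, *where $A$ is regarded as an abstract ring.*

This gives the exact range of validity of both of Reyes's theorems among C\*-algebras. It applies, for example, to every simple unital C\*-algebra other than $\mathbb C$ and $M_2(\mathbb C)$, including all the projectionless ones.

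A ring $R$ is an *exchange ring* if for each $x\in R$ there is an idempotent $f\in Rx$ with $1-f\in R(1-x)$. Examples are von Neumann regular rings, semiperfect rings and algebraic algebras over a field.

**Theorem B.** *Suppose that $R$ is an exchange ring, or that $R$ has a central subring $Z$ such that $R_{\mathfrak m}$ is an exchange ring for every maximal ideal $\mathfrak m$ of $Z$. Then $F(R)=\varnothing$ for every extension $F$ of* Spec *if and only if there is no homomorphism $R\to M_2(D)$ with $D$ a division ring.*

The case $R=M_n(\mathbb Z)$ gives, by functoriality, the theorem of [BMR], whose uncolourability result we use in the proof. Theorem B also gives $F(\operatorname{End}_Z(Q))=\varnothing$ for every finitely generated projective module $Q$ of rank everywhere at least three over a commutative ring $Z$.

### Method

The proof in [D] uses the generalized Gleason theorem to show that a valuation is linear. Such a linearity theorem is not available for general C\*-algebras. Indeed, the recent counterexample to Kaplansky's quasitrace conjecture [O] has a nonlinear quasi-state and no finite-dimensional representations. We do not use that result.

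Instead we show that a valuation on the unitization of $J$ is invariant under conjugation by the identity component of the unitary group (§3). We do this by splitting a perturbation into pieces that are negligible by the Kochen–Specker theorem, in analogy with fragmentation arguments for diffeomorphism groups. We then show that an invariant valuation vanishes on an ideal with commutative quotient (§4). Section 5 completes the proofs, and §6 gives consequences and limitations.

### Results used

Besides basic C\*-algebra and ring theory, and the universal functors of [R] recalled in §5, the proofs use the following.

* **(K)** There is no $\{0,1\}$-valued function on the rank-one projections of $M_3(\mathbb C)$ that takes the value $1$ exactly once on each orthogonal triple [KS].
* **(Z)** There is no $\{0,1\}$-valued function on the idempotents of $M_3(\mathbb Z)$ that takes the value $1$ exactly once on each finite orthogonal family with sum $1$ [BMR].
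* **(T)** If $\pi$ is an irreducible representation of a C\*-algebra and $K$ is a finite-dimensional subspace, then every self-adjoint operator on $K$ equals $\pi(a)|_K$ for some self-adjoint $a$. This is Kadison's transitivity theorem [P, §2.7].
* **(L)** A closed left ideal of a C\*-algebra is the intersection of the left kernels $\{x:\varphi(x^*x)=0\}$ of the pure states $\varphi$ that vanish on it [P, §3.10].
* **(C)** Every \*-homomorphism from $C_0((0,1])\otimes M_3(\mathbb C)$ to a quotient of a C\*-algebra $B$ lifts to a \*-homomorphism into $B$ [L, §10.2].
* **(E)** The exchange property is left–right symmetric and passes to corners $eRe$. If $x_1+\dots+x_n=1$ in an exchange ring $R$, there are orthogonal idempotents $f_i\in x_iR$ with sum $1$ [N].

## 2. Valuations and null elements

In this section $A$ is any unital C\*-algebra. We write $|x|=(x^*x)^{1/2}$.

Let $G$ and $U$ be the identity components of the invertible group and the unitary group of $A$, and let $\overline G$ be the norm closure of $G$ in $A$. The group $G$ contains all positive invertible elements, and it contains $1+w$ whenever $w^2=0$. The unitary in the polar decomposition of an element of $G$ lies in $U$.

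Valuations pull back along unital \*-homomorphisms. In particular, $v^u(a)=v(uau^*)$ is a valuation for every unitary $u$.

**Lemma 2.1.** *Let $v$ be a valuation.*

1. *$v(a)\in\sigma(a)$ for all $a\in A_{sa}$.*
2. *If $a,b\ge0$ and $ab=0$, then $v(a)v(b)=0$ and $v(a+b)=v(a)+v(b)$.*
3. *If $e,k$ are positive contractions with $ek=k$, then $v(e-k)=v(e)-v(k)$.*

*Proof.* Constant functions give $v(0)=0$ and $v(1)=1$. For (1), take $\psi=\operatorname{dist}(\cdot,\sigma(a))$. For (2), put $s=a-b$; then $a=s_+$, $b=s_-$ and $a+b=|s|$. For (3), put $s=e+k$; then $e=\min(s,1)$ and $k=(s-1)_+$. ∎

Since valuations may be discontinuous, we need to turn approximate orthogonality into exact orthogonality.

**Lemma 2.2.** *Let $a,b,b'$ be positive contractions with $\|ab\|\le\frac1{20}$ and $\|b-b'\|\le\frac1{20}$. There is $z\in aAb'$ such that the unitary $u=\exp(z-z^*)$ satisfies $\|u-1\|\le\frac15$, and*
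$$xuy=0\qquad\text{whenever } xa=x\text{ and }by=y .$$

*Proof.* For $w\in A$ with $\|w\|\le\frac1{10}$, put
$$T(w)=awb'-b'w^*a,\qquad E(w)=\exp T(w)-1-T(w),$$
$$\Phi(w)=-ab-w(b'-b)+b'w^*ab-E(w).$$
Then $\|T(w)\|\le\frac15$, and the exponential series gives
$$\|E(w)\|\le \exp(0.2)-1.2<0.022,$$
$$\|E(w)-E(w')\|\le 2(\exp(0.2)-1)\|w-w'\|\le0.45\|w-w'\| .$$
Hence $\|\Phi(w)\|\le0.05+0.005+0.005+0.022<\frac1{10}$, and $\Phi$ has Lipschitz constant at most $0.55$. So $\Phi$ has a fixed point $w$ in this ball.

Put $z=awb'$. Then $\|u-1\|\le\|T(w)\|\le\frac15$. If $xa=x$ and $by=y$, then
$$xuy=x\big(ab+w+w(b'-b)-b'w^*ab+E(w)\big)y=x\,(w-\Phi(w))\,y=0 .\qquad ∎$$

For a set $V$ of valuations, define
$$N(V)=\{x\in A:\ v(|x|)=0\text{ for all }v\in V\}.$$
Membership depends only on $x^*x$. A self-adjoint element $a$ lies in $N(V)$ exactly when $v(a)=0$ for all $v\in V$. We do not claim that $N(V)$ is closed under addition, and products of sets below mean sets of products.

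**Lemma 2.3.** *Suppose $v^u\in V$ for all $v\in V$ and $u\in U$. Put $N=N(V)$.*

1. *$v(|x|)\le20\|x-cy\|$ for all $v\in V$, $x,c\in A$ and $y\in N$.*
2. *$N$ is closed, $AN\subseteq N$ and $N\overline G\subseteq N$. If $y\in N$ and $x^*x\le Cy^*y$ for some constant $C$, then $x\in N$.*
3. *If $x\in\overline G$ and $x^*\in N$, then $x\in N$.*
4. *For each $z\in N$ there is a positive contraction $k\in N$ such that $yz=y$ implies $yk=y$. It can be chosen in the C\*-algebra generated by $z$, without adjoining a unit.*

*Proof.* (1) Suppose $v(|x|)>t>20\|x-cy\|$. Choose $\delta>0$ with $\|x-cy\|+2\delta\|c\|\le t/20$, and put
$$a=\min(|x|/t,\,1),\qquad b=\min\big((2-|y|/\delta)_+,\,1\big).$$
Then $\|yb\|\le2\delta$, so $\|ab\|\le\|xb\|/t\le\frac1{20}$.

The elements $x_0=(|x|-t)_+$ and $y_0=(\delta-|y|)_+$ satisfy $x_0a=x_0$ and $by_0=y_0$. Lemma 2.2 with $b'=b$ gives $u\in U$ with $x_0\,uy_0u^*=0$. But $v(x_0)>0$ and $v(uy_0u^*)=v^u(y_0)=\delta$. This contradicts Lemma 2.1(2).

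(2) By (1), the closure of $AN$ lies in $N$. This gives the first two assertions. It also gives the last, because $x^*x\le Cy^*y$ implies $x\in\overline{Ay}$.

The hypothesis on $V$ gives $NU\subseteq N$, since $|yu|=u^*|y|u$. Now let $y\in N$ and $g\in G$. To prove $yg\in N$ we may replace $y$ by $|y|$. For $\varepsilon>0$, the element $g_\varepsilon=(y+\varepsilon)g$ lies in $G$, so $g_\varepsilon=|g_\varepsilon^*|u_\varepsilon$ with $u_\varepsilon\in U$. As $\varepsilon\to0$ we have $|g_\varepsilon^*|\to|g^*y|$, and therefore
$$|g^*y|\,u_\varepsilon\longrightarrow yg .$$
Since $g^*y\in N$, the elements on the left lie in $NU\subseteq N$. Thus $yg\in N$. Closedness now gives $N\overline G\subseteq N$.

(3) By (2), $xx^*x\in N$, and $|xx^*x|=|x|^3$.

(4) Put $c=|1-z^*|$, so that $c^2=(1-z)(1-z)^*$. We claim that $v(c)\ge\frac1{20}$ for all $v\in V$.

Otherwise choose $\delta$ with $v(c)<\delta<\frac1{20}$. Choose a continuous $\psi:\mathbb R\to[0,1]$ that equals $1$ at $v(c)$ and vanishes on $[\delta,\infty)$. For $b=\psi(c)$ we have $\|b-bz\|=\|bc\|\le\delta$. Then (1) gives $1=v(b)\le20\delta<1$, which is absurd.

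Hence $k=(1-20c)_+$ lies in $N$. It is obtained from $z+z^*-zz^*=1-c^2$ by a continuous function vanishing at $0$. If $yz=y$, then $yc=0$, so $yk=y$. ∎

## 3. Automatic unitary invariance

Throughout this section, $J$ is a C\*-algebra with no irreducible representation of dimension one or two. We let $A=J+\mathbb C1$ be obtained by adjoining a new unit, even if $J$ already has one. Let $\chi:A\to\mathbb C$ be the character with kernel $J$.

Let $N_0=N(V)$, where $V$ is the set of all valuations on $A$. Lemma 2.3 applies to $N_0$.

The next lemma is the only place where (K) is used. Its lifting step follows a standard proof of Glimm's lemma.

**Lemma 3.1.** *For every positive contraction $d\in J$ there are positive $b_1,\dots,b_n\in N_0$ with $\sum_i db_id\ge d^2-\frac14$.*

*Proof.* Let $\theta:C_0((0,1])\otimes M_3(\mathbb C)\to A$ be a \*-homomorphism, and let $\iota(t)=t$. We first note that $\theta(\iota\otimes1)\in N_0$. Indeed, suppose a valuation $v$ is nonzero on this element. For each orthogonal triple $p_1,p_2,p_3$ of rank-one projections, Lemma 2.1(2) shows that exactly one of the numbers $v(\theta(\iota\otimes p_i))$ is nonzero. This contradicts (K).

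Let $L$ be the closed left ideal generated by the positive elements of $N_0$. We show that $J\subseteq L$. Let $\varphi$ be a pure state vanishing on $L$, with GNS representation $(\pi,H,\xi)$. Then $\pi(L)\xi=0$.

Suppose $\pi(J)\ne0$. Then $\pi|_J$ is irreducible, so there is a three-dimensional subspace $K\ni\xi$. Let $B$ be the C\*-algebra of those $a\in A$ for which $\pi(a)$ commutes with the projection onto $K$. By (T), restriction to $K$ maps $B$ onto $M_3(\mathbb C)$. By (C), evaluation at $1$ lifts to a \*-homomorphism $\theta$ into $B$. Then $\pi(\theta(\iota\otimes1))\xi=\xi$, contradicting $\pi(L)\xi=0$. So $\pi(J)=0$ for every such $\varphi$, and (L) gives $J\subseteq L$.

Choose $r_i\in A$ and positive $c_i\in N_0$ with $\|d-\sum_{i=1}^n r_ic_i\|<\frac14$. Put $c=\sum c_i^2$. For $t>0$ we have $\|c_i(1-tc)_+\|^2\le1/t$. Hence $\|d(1-tc)_+\|\le\frac14$ for large $t$, and then
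$$t\,dcd\ \ge\ d^2-d(1-tc)_+d\ \ge\ d^2-\tfrac14 .$$
Take $b_i=tc_i^2$. ∎

The next lemma says that the value $1$ passes from an element $e$ to the "graph" of an operator defined well inside $e$.

**Lemma 3.2.** *Let $e,f,d$ be positive contractions with $d\in J$, $ed=d$ and $ef=0$. Let $y\in A$ satisfy $fy=y=yd$. If $v$ is a valuation with $v(e)=1$, then there is a positive $h\in(1+y)eA$ with $v(h)=1$.*

*Proof.* Put
$$B=\{a\in A: ea=a=ae\},\qquad X=\{x\in A: fx=x=xe\}.$$
Then $B$ is a C\*-subalgebra commuting with $e$, and $fB=0$. The set $X$ is a linear space containing $y$. For $x,x'\in X$ we have $xx'=0$, $ex=0=xf$ and $x^*x\in B$.

For $x\in X$ define
$$\rho_x=(1+x^*x)^{-1/2},\qquad \tau_x=(1+xx^*)^{-1/2},\qquad u_x=(1+x-x^*)\rho_x\tau_x .$$
We have $|1+x-x^*|^2=1+x^*x+xx^*=(\rho_x\tau_x)^{-2}$, and $1+x-x^*$ is normal. So $u_x$ is unitary. It commutes with $e+f$, because $x$ does.

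Also $\tau_xe=e$ and $\rho_xf=f$, while $\rho_x$ commutes with $e$ and $\tau_x$ commutes with $f$. Hence
$$u_xe=(1+x)e\rho_x,\qquad fu_x^*=\tau_x(f-x).\tag{3.1}$$

Put $e_x=u_xeu_x^*$ and $f_x=u_xfu_x^*$. These are orthogonal positive elements with sum $e+f$. By Lemma 2.1(2),
$$v(e_x)+v(f_x)=v(e+f)=1.\tag{3.2}$$
We shall prove $v(e_y)=1$. By (3.1), $h=e_y$ then has the required properties.

Call $w\in X$ *thin* if $wz=w$ for some $z\in N_0\cap B$.

*Step 1: if $x\in X$ satisfies $v(e_x)=1$ and $w$ is thin, then $v(e_{x+w})=1$.*

Write $\rho=\rho_x$, a positive invertible element of $B+\mathbb C1$. Choose $z$ as in the definition of thinness. By Lemma 2.3(2), $z'=\rho^{-1}z\rho$ lies in $N_0\cap B$, and $w\rho z'=w\rho$. Lemma 2.3(4) gives a positive contraction $k\in N_0\cap B$ with $w\rho k=w\rho$.

Lemma 2.1(3), applied to $v^{u_x}$, shows that the positive element $u_x(e-k)u_x^*$ has value $1$ under $v$. By (3.1),
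$$fu_{x+w}^*\,u_x(e-k)=\tau_{x+w}(f-x-w)(1+x)\rho(e-k)=\tau_{x+w}(f-w)\rho(e-k).$$
The right side is zero, because $f\rho(e-k)=f(e-k)=0$ and $w\rho e=w\rho=w\rho k$. Thus $f_{x+w}$ is orthogonal to a positive element of value $1$. So $v(f_{x+w})=0$, and (3.2) proves Step 1.

*Step 2: $y$ is a finite sum of thin elements.*

Take $b_1,\dots,b_n$ from Lemma 3.1. Since $d\in\overline G\cap B$, the elements $h_i=db_id$ lie in $N_0\cap B$. Put
$$\varepsilon=\frac1{4n},\qquad c_i=(h_i-\varepsilon)_+,\qquad k_i=\min(h_i/\varepsilon,\,1).$$
Then $k_i\in N_0\cap B$ and $c_ik_i=c_i$. Also $1-d^2+\sum c_i\ge\frac12$. Let $g\in B+\mathbb C1$ be the inverse of this element.

Since $y(1-d^2)=0$, we have $y=\sum_i yc_ig$. Each $yc_ig$ lies in $X$ and is fixed by right multiplication by $g^{-1}k_ig\in N_0\cap B$. So each is thin.

Starting from $x=0$ and applying Step 1 to these $n$ summands in turn gives $v(e_y)=1$. ∎

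**Proposition 3.3.** *Every valuation $v$ on $A=J+\mathbb C1$ satisfies $v^u=v$ for all $u\in U$.*

*Proof.* The unitaries that fix every valuation form a group. So it suffices to treat $\|u-1\|\le\frac1{40}$.

Suppose $v(a)\ne v^u(a)$ for some $a\in A_{sa}$. Replacing $(v,u)$ by $(v^u,u^*)$ if necessary, we may assume $v(a)\neq\chi(a)$. Replacing $a$ by a continuous function of $a$, we may then assume
$$v(a)=0,\qquad v(uau^*)=\chi(a)=8 .$$

For $0\le j\le7$ put $a_j=\min((j+1-a)_+,1)$. These are positive contractions in $J$, with $a_ia_j=a_i$ for $i<j$. Put
$$m=a_5-a_1,\qquad f=1-a_5,\qquad p=1-a_6,\qquad q=1-a_7 .$$
Then $v(a_0)=1=v(uqu^*)$, and
$$(a_4-a_2)m=a_4-a_2,\qquad mp=a_0m=a_0p=a_4f=0,\qquad fp=p,\qquad pq=q .$$

We first make a conjugate of $q$ exactly orthogonal to $a_4-a_2$. For $b=upu^*$ we have $\|b-p\|\le\frac1{20}$, and hence $\|mb\|\le\frac1{20}$. Also $b\,uq=uq$. Lemma 2.2, applied to $m,b,p$, gives a unitary $w=\exp(z-z^*)$ with $z\in mAp$ such that
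$$\|w-1\|\le\tfrac15,\qquad (a_4-a_2)\,wuq=0 .$$

Define the valuation $v'(x)=v(w^*xw)$. Since $a_0z=0=za_0$, the unitary $w$ commutes with $a_0$. So $v'(a_0)=1$. This forces $v'(a)\le0$, and therefore $v'(a_4)=1$.

Put $p'=(wu)p(wu)^*$ and $q'=(wu)q(wu)^*$. Then
$$v'(q')=1,\qquad q'a_4=q'a_2,\qquad q'p'=q',\qquad\|p-p'\|\le2\big(\tfrac15+\tfrac1{40}\big)<1 .$$

Now define
$$y=-p\,(1+p-p')^{-1}a_2 .$$
Then $fy=y=ya_3=ya_4$. Since $q'p=q'(1+p-p')$, we have $q'y=-q'a_2$. Hence
$$q'(1+y)a_4=q'a_4-q'a_2=0 .$$

Apply Lemma 3.2 to $v'$ with $e=a_4$ and $d=a_3$. It gives a positive $h\in(1+y)a_4A$ with $v'(h)=1$. But $q'h=0$ and $v'(q')=1$, contradicting Lemma 2.1(2). ∎

## 4. Invariant valuations

**Proposition 4.1.** *Let $A$ be any unital C\*-algebra, and let $v$ be a valuation with $v^u=v$ for all $u\in U$. Then there is a closed two-sided ideal $L$ such that $A/L$ is commutative and $v$ vanishes on $L_{sa}$.*

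*Proof.* Lemma 2.3 applies to $N=N(\{v\})$. Call a left ideal *null* if it is contained in $N$. For $x\in N$ the left ideal $Ax$ is null. By Zorn's lemma, every element of $N$ therefore lies in a maximal null left ideal. Maximal null left ideals are closed, since $N$ is closed.

*Step 1: every maximal null left ideal $L$ is two-sided.*

Suppose not. For $x\in L$ we have $|x|\in L$ and $x\in\overline{A|x|}$. So there are a positive $c\in L$ and $d\in A$ with $cd\notin L$. As $L$ is closed, $(c-\varepsilon)_+d\notin L$ for some $\varepsilon>0$. After rescaling $c$ and $d$, we may assume
$$r:=(c-3)_+d\notin L,\qquad\|r\|\le\tfrac12 .$$

For $j=0,1,2$ put $k_j=\min((c-j)_+,1)\in L$. Then $k_ik_j=k_j$ for $i<j$, and $k_jr=r$. The element $w=r(1-k_0)$ satisfies
$$w\notin L,\qquad w^*\in L,\qquad w^2=0,\qquad k_2w=w .$$
We show that $L+Aw$ is null, contradicting maximality.

Let $x\in L$ with $\|x\|\le\frac12$. Put
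$$a=k_0+(1-k_0)x^*x(1-k_0),$$
$$s=a+w^*w=k_0+(1-k_0)(x^*x+r^*r)(1-k_0).$$
Then $a\in L$, $k_1\le a\le s\le1$ and $sk_1=k_1$.

Let $t=(a-k_1)^{1/2}\in L$. From $(a-k_1)k_2=0$ we get $tk_2=0$, and so $tw=0$. For $\varepsilon>0$ it follows that
$$t+w+\varepsilon=(t+\varepsilon)(1+w/\varepsilon)\in G .$$
Thus $t+w\in\overline G$. Its adjoint $t+w^*$ lies in $L\subseteq N$. By Lemma 2.3(3), $t+w\in N$. Since
$$(t+w)^*(t+w)=t^2+w^*w=s-k_1,$$
we obtain $v(s-k_1)=0$. Also $v(k_1)=0$, so $v(s)=0$ by Lemma 2.1(3).

Writing $x=xk_0+x(1-k_0)$ shows that $x^*x\le2a$. Hence, for any $b\in A$,
$$(x+bw)^*(x+bw)\le(4+2\|b\|^2)\,s .$$
By Lemma 2.3(2), $x+bw\in N$. Scaling removes the restriction on $\|x\|$, so $L+Aw$ is null. This proves Step 1.

*Step 2: every maximal null left ideal $L$ contains every $w\in A$ with $w^2=0$.*

Suppose $w\notin L$. Then $L+Aw$ is not null. By the last assertion of Lemma 2.3(2), there is $x\in L$ with
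$$\lambda:=v(x^*x+w^*w)>0 .$$
The element $(\lambda-x^*x-w^*w)_+$ has value $0$, so it lies in a maximal null left ideal $L'$. By Step 1, $L$ and $L'$ are closed two-sided ideals, and hence so is $L+L'$.

In $A/(L+L')$ we have $(\lambda-w^*w)_+=0$, that is, $w^*w\ge\lambda$. The image of $w$ is thus left invertible and has square zero. So the quotient is zero.

Write $1=a+a'$ with $a\in L$ and $a'\in L'$. Taking real parts, we may assume both are self-adjoint. Then $v(a)=0$ and $v(1-a)=0$, contradicting $v(1-a)=1-v(a)$.

*Step 3: for every maximal null left ideal $L$, the quotient $A/L$ is commutative.*

This is Kaplansky's observation that a noncommutative C\*-algebra contains square-zero elements. Let $\pi$ be an irreducible representation of $A$ of dimension at least two. There is $a\in A_{sa}$ with $\pi(a_+)\neq0\neq\pi(a_-)$. By irreducibility, $\pi(a_+da_-)\ne0$ for some $d\in A$. The element $a_+da_-$ has square zero, so $\pi(L)\ne0$ by Step 2. Thus every irreducible representation of $A/L$ is one-dimensional. ∎

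## 5. Proofs of the main theorems

We recall the universal functors of [R, §§2 and 5]. A *prime partial ideal* of a ring $R$ is a subset that meets every commutative subring in a prime ideal. The set of these is denoted $p\text{-Spec}(R)$. For a unital C\*-algebra $A$, the set $p\text{-Max}(A)$ can be identified with the set of compatible families of characters on the commutative unital C\*-subalgebras of $A$.

Reyes proved that $p\text{-Spec}$ and $p\text{-Max}$ are extensions of Spec and Max, and that every extension admits a natural transformation to the corresponding one. So all extensions are empty on a given object exactly when the universal one is.

The following lemma extends the existence statement of [R, Proposition 3.5] from algebraically closed fields to division rings.

**Lemma 5.1.** *For every division ring $D$, the set $p\text{-Spec}(M_2(D))$ is nonempty. Also $p\text{-Max}(M_2(\mathbb C))\neq\varnothing$.*

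*Proof.* View $M_2(D)$ as the endomorphism ring of a two-dimensional vector space $W$. Choose one member from each pair $\{e,1-e\}$ of rank-one idempotents.

For $x\in M_2(D)$, Fitting's lemma gives $W=\operatorname{im}x^2\oplus\ker x^2$. Let $e(x)$ be the projection onto the first summand. It commutes with everything that commutes with $x$. Put
$$P=\{x: e(x)\text{ is zero or is a chosen idempotent}\}.$$

It suffices to show that $P\cap C$ is prime for each maximal commutative subring $C$. Such a $C$ contains $e(x)$ for all $x\in C$, and it contains the inverses of its invertible elements.

If $C$ contains no rank-one idempotent, every element of $C$ is nilpotent or invertible. Then $P\cap C$ is its unique maximal ideal.

Otherwise $C$ contains a chosen idempotent $e$. Each $x\in C$ preserves the lines $eW$ and $(1-e)W$, and $x\in P$ exactly when $x$ vanishes on $(1-e)W$. So $P\cap C$ is the kernel of a homomorphism to the division ring $\operatorname{End}((1-e)W)$, and is prime.

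The last assertion follows because the prime ideals of a finite-dimensional commutative C\*-algebra are the kernels of its characters. ∎

### Proof of Theorem A

An irreducible representation of the ideal $J$ extends to an irreducible representation of $A$ on the same space. So $J$ has no irreducible representation of dimension at most two.

Let $J^+$ be $J$ with a new unit adjoined. Pull a given valuation back along the unital \*-homomorphism $J^+\to A$. By Propositions 3.3 and 4.1, the pullback vanishes on the self-adjoint part of a closed ideal $L$ with $J^+/L$ commutative. Since $J$ has no characters, $J\subseteq L$. This proves the first assertion.

(a)⇒(b). Here $J=A$, so a valuation would satisfy $v(1)=0$. This is impossible.

(b)⇒(c). A compatible family of characters defines a valuation. So $p\text{-Max}(A)=\varnothing$.

(b)⇒(d). We construct a valuation from any $P\in p\text{-Spec}(A)$. For $a\in A_{sa}$, the set $P\cap C^*(1,a)$ is a prime ideal of $C(\sigma(a))$. It lies in a unique maximal ideal. Indeed, for distinct $s,t\in\sigma(a)$ there are functions $g,h$ with $gh=0$ and $g(s)=h(t)=1$, and a prime ideal contains one of them.

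Let $v(a)\in\sigma(a)$ be the point corresponding to this maximal ideal. Evaluation at $v(a)$ restricts to a character of $C^*(1,\psi(a))$ that annihilates $P\cap C^*(1,\psi(a))$. By uniqueness, $v(\psi(a))=\psi(v(a))$.

Finally, if (a) fails, there is a unital \*-homomorphism $A\to M_2(\mathbb C)$. By Lemma 5.1 and functoriality, both (c) and (d) fail. ∎

### Proof of Theorem B

If there is a homomorphism $R\to M_2(D)$, then $p\text{-Spec}(R)\ne\varnothing$ by Lemma 5.1. Conversely, let $P\in p\text{-Spec}(R)$. We construct such a homomorphism.

*Step 1: reduction to exchange rings.* In the second case of the theorem, choose a maximal ideal $\mathfrak m\supseteq P\cap Z$. For $s\in Z\setminus\mathfrak m$ and $r\in R$, we have $sr\in P$ if and only if $r\in P$. Thus the condition $r\in P$ depends only on the fraction $r/s$, and it defines a subset $P'\subseteq R_{\mathfrak m}$.

If $r/s$ and $r'/s'$ commute, then $tr$ and $r'$ commute for some $t\in Z\setminus\mathfrak m$. So two commuting fractions can be written with commuting numerators and a common denominator. The prime ideal axioms for commuting pairs therefore pass from $P$ to $P'$.

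Hence $P'\in p\text{-Spec}(R_{\mathfrak m})$. Replacing $R$ by $R_{\mathfrak m}$, we may assume that $R$ is an exchange ring.

*Step 2: a proper ideal.* Call an idempotent $p$ *tripled* if $p=e_{11}$ for some elements $e_{ij}\in R$, $1\le i,j\le3$, with $e_{ij}e_{kl}=\delta_{jk}e_{il}$. We do not require $\sum e_{ii}=1$.

Every tripled idempotent lies in $P$. Otherwise $\sum e_{ii}\notin P$. Give an idempotent $(n_{ij})\in M_3(\mathbb Z)$ the value $1$ exactly when $\sum n_{ij}e_{ij}\notin P$. By primeness, each orthogonal family with sum $1$ has exactly one member of value $1$. This contradicts (Z).

Conjugates of a tripled idempotent $p$ are tripled. So is each idempotent $q\in pRp$, using the matrix units $e_{i1}qe_{1j}$. It follows that each idempotent $f\in pR$ is tripled. Indeed, $q=fp$ is an idempotent of $pRp$, the element $w=f(1-p)$ has square zero, and $f=(1-w)q(1+w)$.

Let $I$ be the right ideal generated by the tripled idempotents. It is two-sided. To see this, let $p$ be tripled, let $r\in R$, and put $w=(1-p)rp$. Then $p+w=(1+w)p(1-w)$ is tripled, so $rp=prp+w\in I$.

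If $I=R$, then (E) expresses $1$ as a sum of orthogonal idempotents $f_i\in p_iR$ with each $p_i$ tripled. All the $f_i$ lie in $P$ and commute, so $1\in P$, which is false. Thus $I\ne R$.

*Step 3: a simple module of dimension at most two.* Choose a simple left $R$-module $M$ with $IM=0$, and put $\Delta=\operatorname{End}_R(M)$. The exchange property of corners gives the following.

> (∗) If $e$ is idempotent, $x\in eRe$ and $x\xi=\xi\in M$, then there is an idempotent $f\in(eRe)x$ with $f\xi=\xi$.

Indeed, choose $f\in(eRe)x$ with $e-f\in(eRe)(e-x)$, and note that $e\xi=\xi$.

Suppose $\xi_1,\xi_2,\xi_3\in M$ are independent over $\Delta$. By the Jacobson density theorem and (∗), there is an idempotent $e_1$ that fixes $\xi_1$ and annihilates $\xi_2,\xi_3$. The same argument in the corner of $1-e_1$ gives an idempotent $e_2$ that fixes $\xi_2$ and annihilates $\xi_3$. With $e_3=1-e_1-e_2$ we have orthogonal idempotents satisfying $e_i\xi_i=\xi_i$.

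Choose $x\in e_2Re_1$, $y\in e_3Re_2$ and $z\in e_1Re_3$ with
$$x\xi_1=\xi_2,\qquad y\xi_2=\xi_3,\qquad z\xi_3=\xi_1.$$
By (∗), there is an idempotent $p=rzyx$ with $r\in e_1Re_1$ and $p\xi_1=\xi_1$. Put
$$(a_1,a_2,a_3)=(p,\ przy,\ prz),\qquad(b_1,b_2,b_3)=(p,\ xp,\ yxp).$$
Then $a_ib_j=\delta_{ij}p$. So the elements $e_{ij}=b_ia_j$ are matrix units with $e_{11}=p$. Hence $p\in I$, contradicting $p\xi_1=\xi_1$.

Thus $\dim_\Delta M\le2$. The ring $\operatorname{End}_\Delta(M)$ is therefore isomorphic to $D$ or $M_2(D)$ for a division ring $D$. In either case we obtain a homomorphism $R\to M_2(D)$. ∎

## 6. Consequences and limitations

**Corollary 6.1.** *For a discrete group $\Gamma$, some extension of* Spec *or* Max *is nonempty on $C_r^*(\Gamma)$ if and only if $\Gamma$ is amenable.*

*Proof.* If $\Gamma$ is amenable, then $C^*_r(\Gamma)$ has a character. Conversely, suppose a finite-dimensional representation $\pi$ is weakly contained in the regular representation. Then so is $\pi\otimes\bar\pi$, which contains the trivial representation. Hence $\Gamma$ is amenable. Now apply Theorem A. ∎

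**Corollary 6.2.** *If a unital C\*-algebra $A$ has no irreducible representation of dimension at most two, then it contains a finite Kochen–Specker set. That is, there is a finite set $S\subseteq A_{sa}$ such that no assignment of spectral values to $S$ respects all relations $b=\psi(a)$ with $a,b\in S$ and $\psi$ continuous.*

*Proof.* Each equation $v(\psi(a))=\psi(v(a))$ defines a closed subset of the compact space $\prod_{a\in A_{sa}}\sigma(a)$. By Theorem A these sets have empty intersection, so finitely many of them do. ∎

**Remark 6.3 (locales).** The emptiness conclusions of Theorems A and B also hold for extensions with values in locales. By [BH1], such an extension maps to the localic limit of the spectra of the commutative subalgebras. This limit is compact regular in the Gelfand case and coherent in the Zariski case, so it is spatial. Its set of points is $p\text{-Max}(A)$ or $p\text{-Spec}(R)$, respectively. When this set is empty the limit is the trivial locale, and so is every locale mapping to it.

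**Remark 6.4 (Theorem B needs a hypothesis on the ring).** There are domains $R$ with $R^2\cong R^3$ as modules [C]. Such a ring has no homomorphism to any $M_2(D)$, yet $\{0\}$ is a prime partial ideal.

**Remark 6.5 (a valuation need not factor through $A/J$).** Let $q$ be a projection of infinite rank and corank on $\ell^2$. Let $A=\mathcal K+\mathbb Cq+\mathbb C(1-q)$, where $\mathcal K$ denotes the compact operators. Then $J=\mathcal K$, and $A$ has two characters $\chi_1,\chi_2$, with $\chi_1(q)=1$.

If $a\in A_{sa}$ and $\chi_1(a)\ne\chi_2(a)$, let $q_a$ be the spectral projection of $a$ for a neighbourhood of $\chi_1(a)$ whose closure omits $\chi_2(a)$. Modulo finite-rank operators, $q_a$ does not depend on the neighbourhood, and it agrees with $q_{\psi(a)}$ whenever the latter is defined.

Put $v(a)=\chi_1(a)$ if $q_a$ is defined and $q_a-q$ has finite rank, and put $v(a)=\chi_2(a)$ otherwise. Then $v$ is a valuation and $v(q)=1$. However, $v(q')=0$ for every projection $q'$ such that $q'-q$ is compact of infinite rank. So "vanishes on $J_{sa}$" in Theorem A cannot be strengthened to "factors through $A/J$".
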